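\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asu}[thm]{Assumption}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\atm}{\mathrm{atm}}
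\newcommand{\ocn}{\mathrm{ocn}}
\newcommand{\rice}{\rho_{\mathrm{ice}}}
\newcommand{\fgr}{f_{\mathrm{gr}}}
\newcommand{\Sh}{S_{\mathrm{h}}}
\newcommand{\Sa}{S_{\mathrm{a}}}
\newcommand{\oOmega}{\overline{\Omega}}
\newcommand{\del}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\srd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of well-posedness for Hibler's model]{A short proof of local well-posedness for Hibler's parabolic-hyperbolic sea ice model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q86, 35K59, 86A05}
\keywords{Hibler's sea ice model, local strong solutions, parabolic-hyperbolic problem, Schauder's fixed point theorem, monotone stress}

\begin{abstract}
This paper gives a short proof of Brandt's local existence and uniqueness theorem for Hibler's sea ice model with regularized stress and hyperbolic balance laws, under the original hypotheses.
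The momentum equation stays in Eulerian coordinates.
Existence follows from Schauder's theorem, applied to the right-hand sides of two linear problems, and uniqueness follows from one $\rL^2$-estimate.
An example shows that the time regularity originally asserted for thickness and concentration has to be understood along the flow.
\end{abstract}

\maketitle

\section{Introduction}

Large-scale simulations of sea ice usually rest on the viscous-plastic model of Hibler \cite{Hib}.
It couples a quasilinear momentum equation for the ice velocity to balance laws for the thickness and the concentration of the ice.
The viscosities are singular at zero strain rate and are therefore commonly regularized.

Brandt, Disser, Haller-Dintelmann and Hieber \cite{BDHH} constructed strong solutions when the balance laws contain diffusion.
Liu, Thomas and Titi \cite{LTT} did without diffusion, for a different stress tensor and smoothed source terms on the torus.
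The momentum equation by itself has been studied, among others, by Dingel and Disser \cite{DD} and, without regularization, by Kukavica and Lin \cite{KL}.
For the coupled system with the usual regularized stress and no diffusion, local well-posedness is due to Brandt \cite[Theorem~2.2]{Bra}.
His proof rewrites the system in Lagrangian coordinates and establishes maximal regularity for a coupled operator matrix.
It then runs a contraction argument around a reference solution, which calls for bounds and Lipschitz estimates of all transformed terms in the strong norms.
Brandt and Mehlmann \cite{BM} follow the same route for landfast ice.

Our aim is a simpler proof of Brandt's theorem.
It needs no transformed momentum equation, no coupled linear system and no Lipschitz estimate in a strong norm.
One point of the statement in \cite{Bra} has to be corrected.
The time derivative of thickness and concentration lies in $\rL^p(0,T;\rW^{1,q})$ when it is taken along particle paths, as it is in the fixed point argument of \cite{Bra}.
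At a fixed position this is false in general, see Proposition~\ref{prop:example}.
All other assertions of the theorem are proved as stated, with uniqueness in a larger class.

The argument goes as follows.
Write $v$ for the velocity and $z$ for the pair of thickness and concentration.
Given $f=(f_1,f_2)$ in the unit ball of $\rL^p(0,1;\rL^q)\times\rL^2(0,1;\rW^{1,q})$, we solve
\[
 \dt v+A_0v=f_1 \quad\text{and then}\quad \dt z+(v\cdot\nabla)z=f_2
\]
on the \emph{fixed} interval $(0,1)$, where $A_0$ is the principal part frozen at the initial data.
The resulting functions $(v,\nabla v,z)$ are equicontinuous and have a common initial value.
Together with $p>2$, this makes the nonlinear terms small on a short interval $(0,T)$.
The same equicontinuity makes them weakly continuous in $f$, so Schauder's theorem applies.
Uniqueness comes from the convexity of the stress potential.

The tools are known.
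Treating transport and momentum separately and closing the argument in a weak topology is classical for compressible fluids, see Valli \cite{Val} and, in the $\rL^p$-setting, Solonnikov \cite{Sol}, Danchin \cite{Dan} and Kotschote and Zacher \cite{KZ}.
The weak form of Schauder's theorem is combined with maximal regularity and transport estimates in \cite{BDN}, for instance.
Uniqueness by an $\rL^2$-estimate is found already in Serrin \cite{Ser}.
The ellipticity inequality \eqref{eq:convex}, which we prove again, is from \cite[Section~4]{BDHH}, and the monotonicity of sea ice stresses was exploited in \cite{LTT,DD}.
What we add is an arrangement of these ideas that covers the setting of \cite{Bra} with few estimates.

We use the customary notation for Lebesgue, Sobolev, H\"older and Besov spaces, and we abbreviate $\|\cdot\|_r=\|\cdot\|_{\rL^r(\Omega)}$ and $\Omega_T=(0,T)\times\Omega$.
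Matrices carry the Frobenius product $M:N$ and norm $|M|$, and $(\nabla v)_{ik}=\del_kv_i$.

Section~\ref{sec:model} contains the model and the statements.
The two linear problems are solved in Sections~\ref{sec:transport} and~\ref{sec:linear}.
The proofs are completed in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} comments on the scope of the method.

\section{Hibler's sea ice model and main result}\label{sec:model}

Let $\Omega\subset\bR^2$ be a bounded $\rC^2$-domain.
The unknown is $u=(v,z)$, where $v$ is the ice velocity and $z=(h,a)$ consists of the mean thickness and the concentration.
The admissible values of $z$ form the set $\cO\coloneqq(\kappa,\infty)\times(0,1)$, with $\kappa>0$ fixed.
Mass and strength of the ice are
\[
 m=\rice h\quad\text{and}\quad P(z)=p^*h\exp(-c_\bullet(1-a)),
\]
with constants $\rice,p^*,c_\bullet>0$.
For $\eps=\frac12(\nabla v+(\nabla v)^\top)$ and parameters $e>1$ and $\delta>0$, let
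\[
 \triangle^2(\eps)=(\eps_{11}+\eps_{22})^2+e^{-2}\bigl((\eps_{11}-\eps_{22})^2+4\eps_{12}^2\bigr).
\]
The regularized viscosities and stress are
\[
 \zeta_\delta=\frac{P}{2\sqrt{\delta+\triangle^2(\eps)}},\qquad \eta_\delta=\frac{\zeta_\delta}{e^2},\qquad
 \sigma_\delta=2\eta_\delta\eps+(\zeta_\delta-\eta_\delta)\tr(\eps)\Id-\frac P2\Id.
\]
We collect the Coriolis force, the tilt of the sea surface $H$ and the drag of wind and ocean in
\[
 b(u)=-c_{\mathrm{cor}}v^\perp-g\nabla H+\frac1m\bigl(\tau_\atm+\tau_\ocn(v)\bigr),
\]
where
\begin{align*}
 \tau_\atm&=\rho_\atm C_\atm|V_\atm|R_\atm V_\atm,\\
 \tau_\ocn(v)&=\rho_\ocn C_\ocn|V_\ocn-v|R_\ocn(V_\ocn-v).
\end{align*}
Here $V_\atm$ and $V_\ocn$ are given velocity fields, $R_\atm$ and $R_\ocn$ are rotation matrices, and the other coefficients are positive constants.
The thermodynamic source $S=(\Sh,\Sa)$ is determined by a growth rate $\fgr$ through
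\begin{align*}
 \Sh(z)&=\fgr(h/a)\,a+(1-a)\fgr(0),\\
 \Sa(z)&=\frac{1-a}{\kappa}\max\{\fgr(0),0\}+\frac{a}{2h}\min\{\Sh(z),0\}.
\end{align*}
With the terms $\Div(vh)$ and $\Div(va)$ expanded, the system of \cite{Bra} is
\begin{equation}\label{eq:system}
 \left\{
 \begin{aligned}
  \dt v+(v\cdot\nabla)v&=\tfrac1m\Div\sigma_\delta+b(u) &&\text{in }\Omega_T,\\
  \dt z+(v\cdot\nabla)z&=S(z)-z\Div v &&\text{in }\Omega_T,\\
  v&=0 &&\text{on }(0,T)\times\del\Omega,\\
  u(0)&=u_0=(v_0,z_0) &&\text{in }\Omega.
 \end{aligned}
 \right.
\end{equation}

Throughout the paper, $p,q\in(1,\infty)$ satisfy
\begin{equation}\label{eq:pq}
 \frac1p+\frac1q<\frac12.
\end{equation}
In particular $p,q>2$, and $\rW^{1,q}(\Omega)$ is a Banach algebra.
A subscript $\mathrm D$ will stand for zero boundary values.
As in \cite{Bra}, we set
\begin{gather*}
 \rX_0=\rL^q(\Omega)^2\times\rW^{1,q}(\Omega)^2,\qquad
 \rX_1=\rW^{2,q}_{\mathrm D}(\Omega)^2\times\rW^{1,q}(\Omega)^2,\\
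 \rX_\gamma=(\rX_0,\rX_1)_{1-1/p,p}=\rB^{2-2/p}_{qp,\mathrm D}(\Omega)^2\times\rW^{1,q}(\Omega)^2.
\end{gather*}
The velocity is sought in $\bE(T)\coloneqq\rW^{1,p}(0,T;\rL^q(\Omega)^2)\cap\rL^p(0,T;\rW^{2,q}_{\mathrm D}(\Omega)^2)$.
By \cite[Theorem~III.4.10.2]{Ama}, \cite[Theorem~4.6.1]{Tri} and \eqref{eq:pq}, there is $\alpha>0$ with
\begin{equation}\label{eq:emb}
 \begin{gathered}
 \bE(T)\hookrightarrow\rC([0,T];\rB^{2-2/p}_{qp,\mathrm D}(\Omega)^2),\\
 \rB^{2-2/p}_{qp}(\Omega)\hookrightarrow\rC^{1,\alpha}(\oOmega),\qquad \rW^{1,q}(\Omega)\hookrightarrow\rC^{0,\alpha}(\oOmega).
 \end{gathered}
\end{equation}
The initial data are taken from the open set $V\coloneqq\{(v,z)\in\rX_\gamma: z(\oOmega)\subset\cO\}$.

\begin{asu}\label{asu:data}
We have $\fgr\in\rC^1_{\mathrm b}([0,\infty))$ and, for every $T>0$,
\[
 V_\atm,V_\ocn\in\rL^\infty(0,T;\rL^{2q}(\Omega)^2),\qquad \nabla H\in\rL^\infty(0,T;\rL^q(\Omega)^2).
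\]
\end{asu}

Only two consequences of this assumption will be used.
First, $S$ is Lipschitz continuous on compact subsets of $\cO$.
Second, the function $\beta\coloneqq1+|V_\atm|^2+|V_\ocn|^2+|\nabla H|$ lies in $\rL^\infty(0,T;\rL^q(\Omega))$, and for $u,u'$ in a compact subset of $\bR^2\times\cO$,
\begin{equation}\label{eq:b}
 |b(u)|\le C\beta,\qquad |b(u)-b(u')|\le C\beta\,|u-u'|.
\end{equation}

\begin{thm}\label{thm:main}
Suppose that \eqref{eq:pq} and Assumption~\ref{asu:data} hold, and let $u_0\in V$.
Then for some $T>0$, problem \eqref{eq:system} has exactly one solution
\begin{equation}\label{eq:class}
 u\in\rW^{1,p}(0,T;\rL^q(\Omega)^4)\cap\rL^p(0,T;\rX_1)\cap\rC([0,T];V).
\end{equation}
It satisfies $\dt u+(v\cdot\nabla)u\in\rL^p(0,T;\rX_0)$.
If $X$ denotes the flow of $v$, then $\tilde u(t,y)\coloneqq u(t,X(t,y))$ belongs to
\begin{equation}\label{eq:class2}
 \rW^{1,p}(0,T;\rX_0)\cap\rL^p(0,T;\rX_1)\cap\rC([0,T];V).
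\end{equation}
\end{thm}

In \cite[Theorem~2.2]{Bra}, $u$ itself is said to lie in \eqref{eq:class2}.
This adds to \eqref{eq:class} the single requirement $\dt z\in\rL^p(0,T;\rW^{1,q}(\Omega)^2)$.
The proof there obtains \eqref{eq:class2} for $\tilde u$ and transfers it to $u$ in its last step.
However, the return to Eulerian coordinates produces the term $(v\cdot\nabla)z$, which in general lies only in $\rL^q(\Omega)$.
The loss cannot be avoided.

\begin{prop}\label{prop:example}
Let $\fgr=0$.
There is $u_0\in V$ such that \eqref{eq:system} has no solution $u$ in the space \eqref{eq:class2}, for any $T>0$.
\end{prop}

\section{Transport along the flow}\label{sec:transport}

In this section, we recall the method of characteristics.
Let $v\in\bE(T)$.
By \eqref{eq:emb}, $v$ extends to an element of $\rC([0,T];\rC^1_{\mathrm b}(\bR^2)^2)$, so
\[
 \dt X(t,y)=v(t,X(t,y)),\qquad X(0,y)=y,
\]
defines a flow of class $\rC^1$.
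The points of $\del\Omega$ are at rest, and no other trajectory can reach them.
Hence $(t,y)\mapsto(t,X(t,y))$ is a $\rC^1$-diffeomorphism of $[0,T]\times\oOmega$.
With the notation $U(t)\varphi\coloneqq\varphi\circ X(t,\cdot)$, we have
\begin{equation}\label{eq:jacobian}
 \dt\nabla X=(U\nabla v)\nabla X,\qquad \nabla X(0,\cdot)=\Id.
\end{equation}
Thus the operator norms of $\nabla X$ and $(\nabla X)^{-1}$ are at most $\exp(T\|\nabla v\|_{\rL^\infty(\Omega_T)})$.
It follows that $U(t)$ and $U(t)^{-1}$ are bounded on $\rL^q(\Omega)$ and $\rW^{1,q}(\Omega)$ in terms of this number.
They are also strongly continuous in $t$, as one sees on the dense subspace $\rC^1(\oOmega)$.
Finally, the chain rule gives
\begin{equation}\label{eq:chain}
 \dt(Uz)=U\bigl(\dt z+(v\cdot\nabla)z\bigr)\quad\text{for } z\in\rW^{1,2}(\Omega_T).
\end{equation}

\begin{lem}\label{lem:transport}
Let $v\in\bE(T)$ with $\|v\|_{\bE(T)}\le R$.
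\begin{enumerate}[(a)]
\item For $z_0\in\rW^{1,q}(\Omega)$ and $f\in\rL^2(0,T;\rW^{1,q}(\Omega))$, the problem $\dt z+(v\cdot\nabla)z=f$, $z(0)=z_0$, has exactly one solution in $\rW^{1,2}(\Omega_T)$.
It is given by
\begin{equation}\label{eq:duhamel}
 U(t)z(t)=z_0+\int_0^tU(s)f(s)\srd s.
\end{equation}
It lies in $\rC([0,T];\rW^{1,q}(\Omega))$, and with $C$ depending on $v$ only through $R$,
\[
 \|z\|_{\rC([0,T];\rW^{1,q})}+\|\dt z\|_{\rL^2(0,T;\rL^q)}\le C\bigl(\|z_0\|_{\rW^{1,q}}+\|f\|_{\rL^2(0,T;\rW^{1,q})}\bigr).
\]
\item We have $Uv\in\bE(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The map $U$ is an isomorphism of $\rW^{1,2}(\Omega_T)$, so by \eqref{eq:chain} the problem is equivalent to \eqref{eq:duhamel}.
The continuity of $z$ and its bound follow from the properties of $U(t)^{\pm1}$.
The equation then bounds $\dt z$.

(b) By \eqref{eq:chain}, $\dt(Uv)\in\rL^p(0,T;\rL^q)$.
Since $U\nabla v\in\rL^p(0,T;\rW^{1,q})$, the linear equation \eqref{eq:jacobian} has a continuous solution with values in the Banach algebra $\rW^{1,q}(\Omega)^{2\times2}$.
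Evaluation at each $y$ identifies it with $\nabla X$.
Hence $\nabla(Uv)=(U\nabla v)\nabla X\in\rL^p(0,T;\rW^{1,q})$.
Moreover, $Uv=0$ on $\del\Omega$.
\end{proof}

Part~(b) serves only for the assertion on $\tilde u$ in Theorem~\ref{thm:main}.

\section{Linear theory}\label{sec:linear}

We now solve the momentum equation with frozen coefficients.
The stress derives from a convex potential.
Indeed, for $M\in\bR^{2\times2}$ put
\begin{equation}\label{eq:Q}
 Q(M)\coloneqq\triangle^2\bigl(\tfrac12(M+M^\top)\bigr)=(\tr M)^2+e^{-2}\bigl(|M|^2-2\det M\bigr)\ge0
\end{equation}
and $\Psi(M)\coloneqq\sqrt{\delta+Q(M)}$.
As $\frac12Q'(M)=e^{-2}(M+M^\top)+(1-e^{-2})\tr(M)\Id$, we have
\begin{equation}\label{eq:stress}
 \sigma_\delta=\tfrac12P(z)\bigl(\Psi'(\nabla v)-\Id\bigr).
\end{equation}
The Cauchy--Schwarz inequality for the symmetric bilinear form $Q(\cdot,\cdot)$ of $Q$ yields
\begin{equation}\label{eq:convex}
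 \Psi''(M)[N,N]=\frac{Q(N)}{\Psi(M)}-\frac{Q(M,N)^2}{\Psi(M)^3}\ge\frac{\delta\,Q(N)}{\Psi(M)^3}.
\end{equation}
Differentiating \eqref{eq:stress}, we find
\begin{equation}\label{eq:div}
 \frac1m\Div\sigma_\delta=\sum_{k,l=1}^2A^{kl}(\nabla v,z)\del_k\del_lv+\frac1{2m}\bigl(\Psi'(\nabla v)-\Id\bigr)\nabla[P(z)],
\end{equation}
where the matrices $A^{kl}$ are smooth on $\bR^{2\times2}\times\cO$ and have the entries
\[
 A^{kl}_{ij}(M,z)=\frac{P(z)}{2\rice h}\,\frac{\del^2\Psi(M)}{\del M_{ik}\,\del M_{jl}}.
\]
For $u_0\in V$, set $A_0^{kl}\coloneqq A^{kl}(\nabla v_0,z_0)$ and $A_0\coloneqq-\sum_{k,l}A_0^{kl}\del_k\del_l$.

We use the general linear theorem of Denk, Hieber and Pr\"uss \cite[Theorem~8.2]{DHP} in the following special case.
As usual, the spectral shift is immaterial on a bounded time interval, and initial values in the trace space are removed by subtracting an extension.

\begin{lem}\label{lem:DHP}
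Let $B^{kl}\in\rC(\oOmega)^{2\times2}$ and $\cA(x,\xi)=\sum_{k,l}B^{kl}(x)\xi_k\xi_l$.
Assume the following.
\begin{enumerate}[(i)]
\item For $x\in\oOmega$ and $\xi\in\bR^2\setminus\{0\}$, the eigenvalues of $\cA(x,\xi)$ are positive.
\item Let $x\in\del\Omega$ with inner unit normal $\nu$, let $\xi\perp\nu$, and let $\lambda\in\bC\setminus(-\infty,0)$ with $(\lambda,\xi)\ne0$.
Then $w\mapsto w(0)$ maps the solutions of
\[
 \lambda w+\cA(x,\xi-\mathrm i\nu\del_s)w=0\ \text{ for } s>0,\qquad w(s)\to0\ \text{ as } s\to\infty,
\]
bijectively onto $\bC^2$.
\end{enumerate}
Then $v\mapsto\bigl(\dt v-\sum_{k,l}B^{kl}\del_k\del_lv,\,v(0)\bigr)$ is an isomorphism from $\bE(1)$ onto the space $\rL^p(0,1;\rL^q(\Omega)^2)\times\rB^{2-2/p}_{qp,\mathrm D}(\Omega)^2$.
\end{lem}

\begin{prop}\label{prop:maxreg}
For $u_0\in V$, the map $v\mapsto(\dt v+A_0v,v(0))$ is an isomorphism between the spaces in Lemma~\ref{lem:DHP}.
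\end{prop}

\begin{proof}
The coefficients $B^{kl}=A_0^{kl}$ are continuous by \eqref{eq:emb}, and $\cA(x,\xi)$ is real and symmetric.
Since $\det(d\otimes\xi)=0$ for $d\in\bR^2$, \eqref{eq:Q} and \eqref{eq:convex} give $c>0$ with
\[
 d\cdot\cA(x,\xi)d=\frac{P(z_0)}{2\rice h_0}\Psi''(\nabla v_0)[d\otimes\xi,d\otimes\xi]\ge c|d|^2|\xi|^2.
\]
This proves (i), and (ii) follows by a standard argument.
The quartic polynomial $\mu\mapsto\det(\lambda+\cA(x,\xi+\mu\nu))$ has no real zeros.
It is even when $\xi=0$, and the admissible pairs $(\lambda,\xi)$ form a connected set.
So it always has two zeros in the upper half-plane, counted with multiplicity.
The solutions in (ii) therefore form a two-dimensional space and decay exponentially.
If one of them has $w(0)=0$, its extension by zero lies in $\rW^{1,2}(\bR)$.
Testing the equation with $w$, integrating by parts and using Plancherel's theorem, we obtain
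\[
 \lambda\int_\bR|\widehat w|^2\srd\mu+\int_\bR\bigl\langle\cA(x,\xi+\mu\nu)\widehat w,\widehat w\bigr\rangle\srd\mu=0.
\]
For $w\neq0$ both integrals are positive, which contradicts $\lambda\notin(-\infty,0)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We first set up the fixed point map and check the hypotheses of Schauder's theorem.
Afterwards we prove Theorem~\ref{thm:main} and Proposition~\ref{prop:example}.

\subsection{Reformulation as a fixed point problem}

Fix $u_0\in V$.
By \eqref{eq:div}, the differential equations in \eqref{eq:system} say that $\dt v+A_0v=F_1(u)$ and $\dt z+(v\cdot\nabla)z=F_2(u)$, where
\begin{align*}
 F_1(u)&\coloneqq\sum_{k,l}\bigl(A^{kl}(\nabla v,z)-A_0^{kl}\bigr)\del_k\del_lv+\frac1{2m}\bigl(\Psi'(\nabla v)-\Id\bigr)\nabla[P(z)]\\
 &\qquad-(v\cdot\nabla)v+b(u),\\
 F_2(u)&\coloneqq S(z)-z\Div v.
\end{align*}
Let $\cK$ be the closed unit ball of the separable reflexive space
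\[
 \bF\coloneqq\rL^p(0,1;\rL^q(\Omega)^2)\times\rL^2(0,1;\rW^{1,q}(\Omega)^2).
\]
For $f=(f_1,f_2)\in\cK$, Proposition~\ref{prop:maxreg} followed by Lemma~\ref{lem:transport}(a) provides a unique solution $u_f=(v,z)\in\bE(1)\times\rW^{1,2}(\Omega_1)^2$ of
\begin{equation}\label{eq:linear}
 \dt v+A_0v=f_1,\qquad \dt z+(v\cdot\nabla)z=f_2,\qquad u_f(0)=u_0.
\end{equation}
With $C$ independent of $f\in\cK$, it satisfies
\begin{equation}\label{eq:bound}
 \|v\|_{\bE(1)}+\|v\|_{\rC([0,1];\rC^{1,\alpha})}+\|z\|_{\rC([0,1];\rW^{1,q})}+\|\dt z\|_{\rL^2(0,1;\rL^q)}\le C.
\end{equation}

\begin{lem}\label{lem:compact}
Let $\rZ\coloneqq\rC^1(\oOmega)^2\times\rC(\oOmega)^2$.
\begin{enumerate}[(a)]
\item The number $\omega(T)\coloneqq\sup\{\|u_f(t)-u_0\|_\rZ: f\in\cK,\ 0\le t\le T\}$ tends to $0$ as $T\to0$.
\item If $f^n\rightharpoonup f$ in $\cK$, then $u_{f^n}=(v^n,z^n)$ converges to $u_f=(v,z)$ in $\rC([0,1];\rZ)$.
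Moreover, $\nabla^2v^n\rightharpoonup\nabla^2v$ and $\nabla z^n\rightharpoonup\nabla z$ in $\rL^p(0,1;\rL^q)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:bound} and \eqref{eq:emb}, all values $u_f(t)$ lie in one compact subset of $\rZ$.
On this set the metrics of $\rZ$ and $\rL^q$ are uniformly equivalent, by compactness.
Since \eqref{eq:bound} also gives $\|u_f(t)-u_f(s)\|_q\le C|t-s|^{1/2}$, the functions $u_f$ are equicontinuous with values in $\rZ$.
This proves (a).
By the Arzel\`a--Ascoli theorem, they form a relatively compact subset of $\rC([0,1];\rZ)$.

In (b), every subsequence thus has a further subsequence that converges in $\rC([0,1];\rZ)$.
By \eqref{eq:bound}, along it $\dt v^n$, $\nabla^2v^n$ and $\nabla z^n$ converge weakly in $\rL^p(0,1;\rL^q)$, and $\dt z^n$ converges weakly in $\rL^2(0,1;\rL^q)$.
As $v^n$ converges uniformly, we can pass to the limit in \eqref{eq:linear}.
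The limit is $u_f$ by uniqueness for \eqref{eq:linear}, so the whole sequence converges.
\end{proof}

Choose a compact rectangle $\cR\subset\cO$ whose interior contains $z_0(\oOmega)$.
By Lemma~\ref{lem:compact}(a), there is $T_0\in(0,1]$ such that for all $f\in\cK$, the component $z$ of $u_f$ maps $[0,T_0]\times\oOmega$ into $\cR$.
For $T\le T_0$ and $f\in\cK$ we may therefore define
\[
 \Phi_T(f)\coloneqq
 \begin{cases}
  \bigl(F_1(u_f),F_2(u_f)\bigr)&\text{on }(0,T),\\
  0&\text{on }(T,1).
 \end{cases}
\]
If $\Phi_T(f)=f$, then $u_f$ solves \eqref{eq:system} on $(0,T)$.

\subsection{Estimates of the nonlinear terms}

The bound \eqref{eq:bound} refers to the interval $(0,1)$, so no constant in the next proof depends on $T$.

\begin{prop}\label{prop:map}
For small $T>0$, the map $\Phi_T$ sends $\cK$ into itself and is weakly sequentially continuous.
\end{prop}

\begin{proof}
Let $f\in\cK$ and $u=u_f$.
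On $\Omega_T$, the functions $v$ and $\nabla v$ are uniformly bounded and $z$ takes values in $\cR$.
Hence $|A^{kl}(\nabla v,z)-A_0^{kl}|\le C\omega(T)$.
Since $P$ and $S$ are Lipschitz continuous on $\cR$, the functions $P(z(t))$ and $S(z(t))$ are bounded in $\rW^{1,q}(\Omega)$ by \eqref{eq:bound}.
With \eqref{eq:b} and the algebra property of $\rW^{1,q}(\Omega)$, we get for almost every $t<T$
\[
 \|F_1(u)\|_q\le C\omega(T)\|v\|_{\rW^{2,q}}+C,\qquad
 \|F_2(u)\|_{\rW^{1,q}}\le C\|v\|_{\rW^{2,q}}+C.
\]
Integration in time gives
\begin{equation}\label{eq:F}
 \|F_1(u)\|_{\rL^p(0,T;\rL^q)}\le C\bigl(\omega(T)+T^{1/p}\bigr),\qquad \|F_2(u)\|_{\rL^p(0,T;\rW^{1,q})}\le C.
\end{equation}
By H\"older's inequality,
\[
 \|\Phi_T(f)\|_\bF\le C\bigl(\omega(T)+T^{1/p}+T^{1/2-1/p}\bigr).
\]
Since $p>2$, this is at most $1$ for small $T$.

Now let $f^n\rightharpoonup f$ in $\cK$, and apply Lemma~\ref{lem:compact}(b).
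The first two terms of $F_1(u_{f^n})$ are linear in $\nabla^2v^n$ and $\nabla z^n$, with coefficients that converge uniformly on $\Omega_T$.
They therefore converge weakly in $\rL^p(0,T;\rL^q)$ to the corresponding terms of $F_1(u_f)$.
The other two terms converge strongly, the last one by \eqref{eq:b}.
Finally, $F_2(u_{f^n})$ tends to $F_2(u_f)$ uniformly on $\Omega_T$.
Being bounded in $\rL^2(0,T;\rW^{1,q})$, it converges weakly in that space.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:example}}

We use Schauder's theorem in the following form \cite[Corollary~9.7]{Zei}: a weakly sequentially continuous self-map of a nonempty, closed, bounded and convex subset of a separable reflexive Banach space has a fixed point.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence and regularity.}
By Proposition~\ref{prop:map}, $\Phi_T$ has a fixed point $f$ for small $T$, and $u=u_f$ solves \eqref{eq:system}.
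We have $v\in\bE(T)$, and $z\in\rC([0,T];\rW^{1,q})$ takes values in $\cR$.
By \eqref{eq:F},
\[
 \dt z+(v\cdot\nabla)z=F_2(u)\in\rL^p(0,T;\rW^{1,q}).
\]
Together with \eqref{eq:emb}, this gives \eqref{eq:class} and $\dt u+(v\cdot\nabla)u\in\rL^p(0,T;\rX_0)$.
Furthermore, $Uz\in\rW^{1,p}(0,T;\rW^{1,q})$ by \eqref{eq:duhamel}, and $Uv\in\bE(T)$ by Lemma~\ref{lem:transport}(b).
As $Uz$ has the same range as $z$, the function $\tilde u=Uu$ lies in \eqref{eq:class2}.

\emph{Uniqueness.}
Let $u_i=(v_i,z_i)$, $i=1,2$, be solutions in the class \eqref{eq:class} with the same data, and denote their masses and stresses by $m_i$ and $\sigma_i$.
The functions $v_i$ and $\nabla v_i$ are bounded, and the $z_i$ take values in a compact subset of $\cO$.
Constants may now depend on both solutions.
Put $w=v_1-v_2$, $\theta=z_1-z_2$ and $D=\dt+v_1\cdot\nabla$.
We multiply the momentum equations by $m_i$ and take differences in \eqref{eq:system}.
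This gives
\[
 m_1Dw-\Div(\sigma_1-\sigma_2)=G_1,\qquad D\theta=G_2,
\]
where
\begin{align*}
 G_1&=m_1b(u_1)-m_2b(u_2)-m_1(w\cdot\nabla)v_2-(m_1-m_2)\bigl(\dt v_2+(v_2\cdot\nabla)v_2\bigr),\\
 G_2&=S(z_1)-S(z_2)-\theta\Div v_1-z_2\Div w-(w\cdot\nabla)z_2.
\end{align*}
The function $\phi\coloneqq\beta+|\dt v_2|+|\nabla z_2|\ge1$ lies in $\rL^p(0,T;\rL^q)$, and by \eqref{eq:b},
\begin{equation}\label{eq:G}
 |G_1|\le C\phi\,(|w|+|\theta|),\qquad |G_2|\le C\bigl(|\theta|+|\nabla w|+\phi|w|\bigr).
\end{equation}

By \eqref{eq:stress},
\[
 2(\sigma_1-\sigma_2)=P(z_1)\bigl(\Psi'(\nabla v_1)-\Psi'(\nabla v_2)\bigr)+\bigl(P(z_1)-P(z_2)\bigr)\bigl(\Psi'(\nabla v_2)-\Id\bigr).
\]
We integrate \eqref{eq:convex} along the segment from $\nabla v_2$ to $\nabla v_1$.
As $Q\ge0$, we obtain the pointwise bound $(\sigma_1-\sigma_2):\nabla w\ge cQ(\nabla w)-C|\theta||\nabla w|$ with a constant $c>0$.
Since $w$ vanishes on $\del\Omega$, we have $\int_\Omega\det\nabla w\srd x=0$.
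Thus \eqref{eq:Q} yields
\begin{equation}\label{eq:monotone}
 \int_\Omega(\sigma_1-\sigma_2):\nabla w\srd x\ge ce^{-2}\|\nabla w\|_2^2-C\|\theta\|_2\|\nabla w\|_2.
\end{equation}

Consider $E\coloneqq\frac12\int_\Omega(m_1|w|^2+|\theta|^2)\srd x$.
It is absolutely continuous, because $m_1$, $w$ and $\theta$ are bounded and lie in $\rW^{1,2}(\Omega_T)$.
From $\dt m_1+\Div(m_1v_1)=\rice\Sh(z_1)$ and $v_1=0$ on $\del\Omega$, we get
\[
 E'=\int_\Omega\bigl(m_1w\cdot Dw+\theta\cdot D\theta\bigr)\srd x+\frac12\int_\Omega\bigl(\rice\Sh(z_1)|w|^2+|\theta|^2\Div v_1\bigr)\srd x.
\]
The second integral is at most $CE$.
In the first we insert the equations for $w$ and $\theta$, integrate the stress term by parts and use \eqref{eq:G} and \eqref{eq:monotone}.
The result is
\[
 E'+ce^{-2}\|\nabla w\|_2^2\le CE+C\bigl(\|\nabla w\|_2+\|\phi w\|_2\bigr)E^{1/2}.
\]
The inequalities of H\"older and Sobolev give
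\[
 \|\phi w\|_2\le\|\phi\|_q\|w\|_{2q/(q-2)}\le C\|\phi\|_q\|\nabla w\|_2.
\]
Hence $E'\le C(1+\|\phi\|_q^2)E$ by Young's inequality.
The coefficient is integrable in time because $p>2$, and $E(0)=0$.
Gronwall's lemma shows that $E=0$, so $u_1=u_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
The idea is that a kink in $h/a$ travels with the ice.
We may assume $0\in\Omega$.
Take $v_0\in\rC_{\mathrm c}^\infty(\Omega)^2$ with $v_0(0)=(1,0)$, and let $h_0=2\kappa+|x_1|$ and $a_0=\frac12$.
Then $u_0\in V$.
Suppose that $u$ is a solution in the space \eqref{eq:class2}, and put $r=h/a$.
For almost every $t$, the function $\dt r=(a\dt h-h\dt a)/a^2$ is then continuous in $x$, by \eqref{eq:emb}.

Since $S=0$, we have $\dt r+v\cdot\nabla r=0$.
Lemma~\ref{lem:transport}(a) gives $r=4\kappa+2|Y_1|$, where $Y(t,\cdot)=X(t,\cdot)^{-1}$.
The map $Y$ is of class $\rC^1$ in $(t,x)$, with $Y(0,x)=x$ and $\dt Y(0,x)=-v_0(x)$.
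So there is a disc $B\subset\Omega$ centered at $0$ such that, for all small $t$, we have $\dt Y_1\le-\frac12$ in $B$ and $Y_1(t,\cdot)$ takes both signs in $B$.
The zero set of $Y_1(t,\cdot)$ is a null set, and outside it $\dt r=2\sgn(Y_1)\dt Y_1$.
For almost every small $t$, the continuous function $\dt r(t,\cdot)$ therefore takes both signs in $B$ and has modulus at least $1$ throughout $B$.
This is impossible, as $B$ is connected.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Differences of solutions were estimated only in $\rL^2$, which suits the low regularity of the data.
The source $\Sa$ contains the operation $\varphi\mapsto\min\{\varphi,0\}$.
This operation is bounded on $\rW^{1,q}(\Omega)$, but it is not locally Lipschitz continuous there: if $0\in\Omega$, the images of $x_1$ and $x_1+s$ are at a distance of order $|s|^{1/q}$ for small $s$.
The proof above needs only the boundedness.
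Likewise, the fields $V_\atm$, $V_\ocn$ and $\nabla H$ are not assumed to be differentiable, and we never have to compare their compositions with two different flows.

The paper \cite{Bra} contains further results on the Lagrangian system, namely a bounded $\mathcal H^\infty$-calculus for its linearization, Lipschitz dependence on the initial data in the strong norm, and a blow-up criterion.
They are not part of the theorem considered here, and we neither use nor reprove them.

\end{document}
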